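# Deterministic Dynamic Dyck and String Edit Distance: Polylogarithmic Approximation with Worst-Case Updates

Claude

*Autonomous unpublished manuscript*

## Abstract

Das, Gilbert, Hajiaghayi, Kociumaka, and Saha [FOCS'25] showed how to maintain a polylogarithmic approximation of the Dyck edit distance in $O(n^{\epsilon})$ time per edit. Their algorithm is randomized, its time bound is expected and amortized, and it assumes an oblivious adversary. We remove all of these restrictions. For every constant $\epsilon>0$, we give a *deterministic* polylogarithmic approximation with $O(n^{\epsilon})$ *worst-case* update time. We also obtain a deterministic $n^{o(1)}$-approximation with $n^{o(1)}$ worst-case update time.

Our main tool is a deterministic data structure for a string undergoing edits. With the same update time, it approximates the edit distance between *any two substrings* within a polylogarithmic factor, in polylogarithmic query time. It combines a near neighbor search for edit distance, a sparse set of anchors that withstands both edits and periodicity, and an implicit sparse cover of a translation-invariant graph.

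## 1 Introduction

The *Dyck language* consists of the correctly nested strings over several types of parentheses. It is the basic model of nested structure in programs and in formats such as XML and JSON. The *Dyck edit distance* $\mathsf{ded}(X)$ is the least number of edits (insertions, deletions, and substitutions) that make a string $X$ correctly nested. It generalizes the string edit distance $\mathsf{ed}$, and its study goes back to Aho and Peterson [AP72].

Das, Gilbert, Hajiaghayi, Kociumaka, and Saha [DGHKS25] introduced the dynamic version of the problem, in which $X$ itself undergoes edits. Their main result for it is a polylogarithmic approximation with $O(n^\epsilon)$ update time, together with a $2^{O(\sqrt{\log n\log\log n})}$-approximation with $n^{o(1)}$ update time. They reduce the problem to dynamic string edit distance and apply the algorithm of Kociumaka, Mukherjee, and Saha [KMS23]. That algorithm rests on random sampling. Its guarantees therefore assume that the edits do not depend on earlier answers, which fails when, for example, a user repairs a document in response to the reported distance.

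The published deterministic algorithms that we know of lose a polynomial factor in either the ratio or the update time. This leads to the following question.

> *Can Dyck edit distance be approximated within a polylogarithmic factor deterministically, in $O(n^\epsilon)$ worst-case time per edit?*

**Results.** We answer the question affirmatively.

**Theorem 1.1.** *For every constant $\epsilon>0$, there is a deterministic algorithm that maintains a $(\log n)^{O_\epsilon(1)}$-approximation of $\mathsf{ded}(X)$, for an initially empty string $X$ of length at most $n$, in $O(n^\epsilon)$ worst-case time per edit. Moreover, a $(\log n)^{\log\log n}$-approximation can be maintained deterministically in $n^{o(1)}$ worst-case time per edit.*

**Edit Distance between Arbitrary Substrings.** We keep the reduction of [DGHKS25] and replace the string algorithm. The algorithm of [KMS23] follows one fixed pair of strings. Ours answers queries about every pair of substrings, in time independent of their distance.

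**Theorem 1.2.** *For every constant $\epsilon>0$, there is a deterministic data structure that maintains an initially empty string of length at most $n$ in $O(n^\epsilon)$ worst-case time per edit. Given the endpoints of two substrings, it returns a $(\log n)^{O_\epsilon(1)}$-approximation of their edit distance in $(\log n)^{O_\epsilon(1)}$ time.*

**Limitations.** The exponent of $\log n$ in our ratio is $2^{O(1/\epsilon^2)}$, whereas the randomized algorithm of [DGHKS25] has exponent $O(1/\epsilon)$. We also do not obtain the analogue of Theorem 1.1 for tree edit distance, the other problem studied in that paper.

### Roadmap

Section 2 collects notation and known tools. Section 3 outlines the proof, and Section 4 discusses related work. Section 5 derives both theorems from a labeling lemma. Sections 6 and 7 develop the near neighbor search and the anchors, and Section 8 uses them to prove that lemma.

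## 2 Preliminaries

We use the word RAM model, with letters represented by integers of size $n^{O(1)}$. We write $[i..j)=\{i,\dots,j-1\}$, and $X[i..j)$ for the corresponding substring. An $\alpha$-approximation of $k$ is a value in $[k,\alpha k]$.

Fix a small constant $\delta>0$ and powers of two $B=\Theta(n^\delta)$ and $b=\Theta(n^{\delta^2})$. The notation $\tilde O(\cdot)$ hides polylogarithmic factors. Hidden constants and powers of $\log n$ may depend on $\delta$, but the constants in exponents that display $\delta$, such as $n^{O(\delta)}$, are absolute. We assume that $n$ is large in terms of $\delta$.

### 2.1 Alignments and Windows

An *alignment* $(\pi,c)$ of a nonempty string $X$ onto $Y$ consists of a nondecreasing map $\pi:[0..|X|]\to[0..|Y|]$, with $\pi(0)=0$ and $\pi(|X|)=|Y|$, and integer costs $c(x)\ge\mathsf{ed}(X[x],Y[\pi(x)..\pi(x+1)))$. The minimum total cost is $\mathsf{ed}(X,Y)$. For $I=[i..j)$, let $c(I)=\sum_{x\in I}c(x)$. The *image* $Y[\pi(i)..\pi(j))$ is within distance $c(I)$ of $X[i..j)$, and $\pi(x)-x$ changes by at most $c(I)$ across $I$.

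A *text* is a string of length at most $n$, extended by blanks in both directions. A *position* $p$ specifies a text and an index in it. For positions $p$ in $T$ and $p'$ in $T'$, let
$$d_m(p,p')=\mathsf{ed}\big(T[p-m..p+m),\,T'[p'-m..p'+m)\big).$$
This pseudometric compares the *windows* of radius $m$.

**Observation 2.1.**

- *(a) If $|X|=|Y|$, then $\mathsf{ed}(X[i..j),Y[i..j))\le\mathsf{ed}(X,Y)$. Hence $d_{m'}(p+t,p'+t)\le d_m(p,p')$ whenever $|t|+m'\le m$.*
- *(b) $d_m(p,p+t)\le2|t|$.*
- *(c) If an alignment covers $[x-m..x+m)$, then $d_m(x,\pi(x))\le2c([x-m..x+m))$.*

*Proof.* For (a), an optimal alignment has $|\pi(i)-i|\le c([0..i))$ and $|\pi(j)-j|\le c([j..|X|))$. These costs pay for moving the endpoints of the image to $i$ and $j$. Part (b) is immediate. For (c), extend or trim the image of each half of the window to length $m$. ∎

**Observation 2.2.** *Let $\sigma_{-1},\dots,\sigma_N$ be integers with $\sigma_{-1}=\sigma_N=0$ and total variation $V=\sum_j|\sigma_j-\sigma_{j-1}|$. The pairs $(j,j+\sigma_j)$ contain a strictly increasing matching in $[0..N)^2$ of size at least $N-V$.*

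*Proof.* The sequence $j+\sigma_j$ goes from $-1$ to $N$. Take its strict running maxima that lie in $[0..N)$. Step $j$ skips at most $|\sigma_j-\sigma_{j-1}|$ values. ∎

### 2.2 Dynamic Strings and Sparse Covers

We store all texts, padded with $n^2$ blanks on each side, in the following structure.

**Theorem 2.3** ([KK22, Sections 7–8]; see also [CKW22, Section 7.2]). *A growing collection of persistent strings of total length $n^{O(1)}$ can be maintained deterministically under creation of single letters, concatenation, and splitting. These operations and the following queries on substrings take $\tilde O(1)$ worst-case time:*

- *access to a letter, and longest common prefix or suffix;*
- *finding all occurrences of one substring in another that is at most twice as long;*
- *finding the shortest period of a substring, if it is at most half the length.*

*Furthermore, for each $\tau\ge1$ there is a set of $\tau$-synchronizing positions with the following properties.*

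1. *Whether position $i$ of a string $T$ in the collection is $\tau$-synchronizing depends only on $T[i..i+2\tau)$.*
2. *The interval $[i..i+\tau)$ contains no such position if and only if $T[i..i+3\tau-1)$ has a period at most $\tau/3$.*
3. *An interval of length $\tau$ contains $\tilde O(1)$ such positions, and they can be listed in $\tilde O(1)$ time.*

**Theorem 2.4** ([ABCP98]). *Given an undirected graph of size $n^{O(1)}$ and an integer $H\ge1$, one can deterministically compute a family of connected clusters in time linear up to a $\tilde O(1)$ factor, with the following properties. Each cluster has a spanning tree of depth $O(H\log n)$. Each vertex lies in $O(\log n)$ clusters. Each ball of radius $H$ is contained in some cluster.*

## 3 Technical Overview

For every radius $m$ and threshold $k$, we assign a few *labels* to each position. Windows within distance $k$ share a label, and windows that share a label have central parts within distance $\tilde O(k)$. Labels of radius $m$ are built from labels of radius at most $m/b$, so there are constantly many rounds. Building a sparse graph on substrings, one length at a time, follows the randomized static algorithm of Andoni and Onak [AO09], which in turn builds on [OR07].

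**Implicit labels.** At threshold $k$, we can ignore a region until it has received about $k$ edits, and then spend $kn^{O(\delta)}$ time on it. But a region of length $m$ may contain $m/k$ substantially different windows, far more than we can label explicitly.

We therefore keep only a coarse grid of positions, called *charts*. An edge $(v,v',h)$ records that the text around chart $v$ resembles the text around $v'+h$. This single edge relates $v+t$ to $v'+t+h$ for all small $t$. The labels form a sparse cover of the resulting translation-invariant graph, which we construct one base-$B$ digit of $t$ at a time.

**Anchors.** To discover the edges, we choose $\tilde O(k)$ *anchors* near each chart, so that similar regions have anchors in corresponding places. In aperiodic text, synchronizing positions suffice, since some of them escape all $k$ edits. In nearly periodic text, we place anchors around the deviations from periodicity, in proportion to their size. If no two such anchors correspond, then each deviation of one string faces a perfectly periodic part of the other. We show that the strings are then so close to periodic that the period itself supplies the missing edges. This analysis draws on the breaks, repetitive regions, and locked fragments of Charalampopoulos, Kociumaka, and Wellnitz [CKW20].

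**Near neighbors.** It remains to find the anchors with similar windows. We encode each window as a short sequence of smaller windows, and build small codebooks for pieces of length $1,2,4,\dots$ of these sequences. Each codebook consists of popular concatenations of two previous codewords. Consider two similar sequences. If they share an unpopular codeword, they both enter a much smaller recursive instance. Otherwise, discarding the unpopular codewords adds only a small *additive* error at each length, and both sequences end up near one final codeword.

## 4 Related Works

**String Edit Distance.** In near-linear time, Batu, Ergün, and Sahinalp [BES06] obtain a deterministic $n^{1/3+o(1)}$-approximation. With randomization, $O(n^{1+\epsilon})$ time suffices for a polylogarithmic [AKO10] and even a constant [AN20] ratio. A recent preprint [OAI26] claims a randomized $(1+\epsilon)$-approximation in $n^{1+o(1)}$ time. Near neighbor search under edit distance was studied in [Ind04, OR07].

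**Dyck and Tree Edit Distance.** Saha [Sah14] reduced Dyck edit distance to string edit distance with logarithmic loss. Koucký and Saks [KS23] gave a deterministic reduction, and [DGHKS25] gave a dynamic one. For trees at distance $k$, [DGHKS25] deterministically maintain an $O(k\log n)$-approximation. Hu, Kociumaka, Nogler, and Saha [HKNS26] give a randomized $(1+\epsilon)$-approximation with $\tilde O_\epsilon(k)$ amortized update time, for distances capped at $k$.

**Dynamic Edit Distance.** The exact string edit distance $k$ can be maintained in $\tilde O(n)$ time [CKM20] or $\tilde O(k)$ time [GK25] per edit. Gorbachev [Gor26] matches the former bound for a $(1+\epsilon)$-approximation of weighted edit distance. The closest result to Theorem 1.2 is that of [KMS23]. For any $a\in[2..n]$, it gives a randomized $O(a\log_an)$-approximation in $a^2(\log n)^{O(\log_an)}$ expected amortized time.

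## 5 Deterministic Dynamic Dyck and String Edit Distance

Let $L=\lceil\log_Bn\rceil+1=O(1)$ and $\gamma=64$.

**Definition 5.1** (History). A *history* is a sequence of texts $T_0,\dots,T_j$ with $j\le L$, called *versions*. The version $T_0$ is blank. Each later version comes with a list of edits that produces it from its predecessor.

**Definition 5.2** (Labeling). A *radius* is a power of two $m\in[\gamma..n]$. A *scale* for $m$ is either $0$ or a power of two at most $2m$. A *labeling of radius $m$ with distortion $\alpha\ge1$* assigns a set $\Lambda_{m,k}(p)$ to each scale $k$ and each position $p$ of each version, so that
$$d_m(p,p')\le k\ \Longrightarrow\ \Lambda_{m,k}(p)\cap\Lambda_{m,k}(p')\ne\emptyset\ \Longrightarrow\ d_{m/\gamma}(p,p')\le\alpha k .$$
The positions $p,p'$ may belong to different versions. Different pairs $(m,k)$ use disjoint labels.

**Lemma 5.3.** *There is a deterministic data structure that represents, for a history, labelings of all radii with distortion $\alpha=(\log n)^{2^{O(1/\delta^2)}}$. Listing a label set or comparing two labels takes $\tilde O(1)$ time. Appending a version given by $u\le n^{3/2}$ edits takes $(u+1)n^{O(\delta)}$ time, and changes neither the labels nor the stored data of earlier versions.*

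We prove Lemma 5.3 in Section 8. Here we derive the main results from it.

*Proof of Theorem 1.2.* **Updates.** We use a standard schedule for turning batch updates into worst-case updates (cf. [NSW17]). For $j\in[1..L]$, let $t_j=B^{L-j}$. A level-$j$ job starts at every $t_j$-th update, and its work is spread evenly over $t_j$ updates, beginning with that one. The job appends the text as it stands at the start to the most recently completed level-$(j-1)$ history. If $j=1$, or if there is no such history, it appends that text to $(T_0)$.

For $j>1$, the last version of the history being extended is at most $2t_{j-1}$ updates old. For $j=1$, at most $n\le t_1$ insertions produce the text. Thus the job handles at most $2Bt_j$ edits, and it costs $n^{O(\delta)}$ per update. Jobs can share earlier versions, since appending does not modify them. As $t_L=1$, we always have a completed history that ends with the current text. Rebuilding everything in the background every $\Theta(n)$ updates keeps the collection of Theorem 2.3 polynomial in size. We choose $\delta$ to be a small constant multiple of $\epsilon$.

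**Queries.** Let the substrings start at $p,p'$ and have lengths $\ell\le\ell'$. Let $e$ be the distance between their prefixes of length $\ell$. Then $\ell'-\ell+e$ is a 3-approximation of their distance, so it suffices to approximate $e$.

Greedily cover $[\gamma..\ell-\gamma)$ by intervals $[t-m/\gamma..t+m/\gamma)$, where $m$ is the largest radius at most $\min(t,\ell-t)$. This takes $O(\log n)$ intervals. For each one, find the least scale $k$ at which $p+t$ and $p'+t$ share a label of radius $m$. Output the sum of the values $\alpha k$, plus the number of mismatches at the $O(1)$ uncovered offsets.

By Definition 5.2, Observation 2.1(a), and subadditivity of edit distance, the output is at least $e$. Observation 2.1(a) also gives $k\le2e$ for every interval, and there are no mismatches if $e=0$. So the output is $O(\alpha e\log n)$. ∎

**Theorem 5.4** ([DGHKS25, Lemma 5.3 and Corollary 5.5]). *For a parenthesis string $X$ of length at most $n$, one can deterministically maintain pairs of strings $(U_i,V_i)$, of total length $O(n)$, such that*
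$$\mathsf{ded}(X)\le2\sum_i\mathsf{ed}(U_i,V_i)\le O(\log n)\cdot\mathsf{ded}(X).$$
*An edit to $X$ takes $O(\log^5n)$ time and causes $O(\log n)$ edits to these strings.*

*Proof of Theorem 1.1.* Store the concatenation of all the strings $U_i,V_i$ in the structure of Theorem 1.2, and their lengths in a balanced tree. After an edit to $X$, apply the resulting $O(\log n)$ edits and query the affected pairs. Stored estimates for the other pairs remain valid. Twice the sum of the estimates is the required approximation.

The construction is uniform in $\delta$. Its hidden constants, and the lower bound required on $n$, are computable from $\delta$. Letting $\delta$ tend to zero sufficiently slowly with $n$ gives the second statement. ∎

## 6 Deterministic Near Neighbor Search for Windows

**Lemma 6.1.** *Let $m\ge2\gamma^2$ be a radius, and let $k\ge1$. Suppose that labelings of all radii up to $\max(m/b,\gamma^2)$ are available, with distortion $\alpha=\tilde O(1)$ and access time $\tilde O(1)$. Given a list $P$ of at most $n^2$ positions, we can construct, in $|P|n^{O(\delta)}$ time, explicit nonempty subsets of $P$ called* buckets *and a search structure. Given a position $z$, possibly in a version appended later, the structure returns pointers to some buckets in $n^{O(\delta)}$ time, so that:*

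1. *every $p\in P$ with $d_m(z,p)\le k$ lies in a returned bucket;*
2. *every $p$ in a returned bucket satisfies $d_{m/2}(z,p)\le\beta k$, where $\beta=O(\alpha^2\log^2n)$.*

We round $k$ up to a power of two. We may assume $k<m$, since otherwise a single bucket suffices.

### 6.1 From Windows to Short Sequences

Set
$$r=\max(m/b,\gamma^2),\quad s=r/\gamma^2,\quad M=m/s,\quad w=\max(1,k/M),\quad S=\min(s,Mbk).$$
All of these are powers of two, and $w\le S$. For $i\in[-M/2..M/2)$, *block $i$* consists of the offsets $is,\,is+w,\dots,is+S-w$. Let $t_0<\dots<t_{N-1}$ be all the offsets. Then $N=MS/w\le M^3b=O(b^4)$. We encode a position $p$ by the sequence of positions $\bar p=(p+t_j)_{j<N}$.

For a pseudometric $\rho$, let $E_\rho$ be the weighted edit distance on sequences in which an insertion or deletion costs $w$, and matching $x$ with $x'$ costs $\frac wS\min(\rho(x,x'),bk)$. It is a pseudometric, and it is subadditive under concatenation.

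**Lemma 6.2.**

- *(i) If $d_m(p,p')\le k$, then $E_{d_r}(\bar p,\bar p')=O(k)$.*
- *(ii) If $d_s\le\alpha\rho$ on the entries and $E_\rho(\bar p,\bar p')\le K\le bk/8$, then $d_{m/2}(p,p')=O(\alpha K)$.*

*Proof.* Call an index pair $(j,j')$ *regular* if $t_{j'}-t_j=w(j'-j)$. Pairs within one block are regular. If $S=s$, all pairs are regular.

(i) Take an optimal alignment $(\pi,c)$ of the windows, in coordinates centered at $p$ and $p'$. Greedily divide the offsets into maximal consecutive groups, each with cost less than $w$ between its first and last offset. There are at most $k/w+1$ groups. For $t_j$ in a group that starts at $t$, put $\sigma_j=\lfloor(\pi(t)-t)/w\rfloor$. Then $|\sigma_j|\le k/w$ and
$$|\pi(t_j)-t_j-w\sigma_j|\le2(w-1).$$
The total variation of $\sigma$ is $O(k/w)$. By Observation 2.2, some of the pairs $(j,j+\sigma_j)$ form a matching whose insertions and deletions cost $O(k)$.

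By Observation 2.1, the entries of a regular pair are at $d_r$-distance at most $2c([t_j-r..t_j+r))+4(w-1)$. The factors $w/S$ sum to one in each block, each letter is counted in $O(\gamma^2)$ blocks, and $M(w-1)\le k$. Hence regular pairs cost $O(k)$ in total. Irregular pairs occur only if $S=Mbk$. There are at most $2Mk/w$ of them, and each costs at most $w/M$.

(ii) Fix an optimal matching. Let $K_i$ be the cost of matching or deleting the entries of block $i$ of $\bar p$. Every matched pair has $w|j-j'|\le K$. If $S<s$, then $S\ge8K$, so at least half the entries of each block are in regular matched pairs. If $S=s$, then either the same holds for block $i$, or $K_i\ge s/2$.

In the first situation, the cheapest regular pair $(j,j')$ of block $i$ has $\rho$-distance at most $2K_i$, because $2K_i<bk$. Put $h_i=w(j'-j)$. By Observation 2.1(a), the length-$s$ substrings starting at $p+is$ and $p'+is+h_i$ are within distance $2\alpha K_i$. In the second situation the same bound holds for any $h_i$, and we reuse the previous value, initially $0$.

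With a zero added at each end, the sequence $(h_i)$ has total variation at most $K$. By Observation 2.2, the concatenation of the shifted substrings is within distance $2K$ of the window of radius $m/2$ at $p'$. Thus $d_{m/2}(p,p')\le2\alpha K+2K$. ∎

### 6.2 Codebooks and Recursion

*Proof of Lemma 6.1.* The structure is a tree. Each node holds a set $\mathcal S$ of sequences, and the root holds all $\bar p$ for $p\in P$. We describe one node.

**A computable metric.** Form a graph whose vertices are the entries of the sequences in $\mathcal S$ and their labels of radius $r/\gamma$. For each scale $\tau$, join an entry $x$ to every label in $\Lambda_{r/\gamma,\tau}(x)$ by an edge of length $\tau$.

During a query, attach each entry $y$ of $\bar z$ as a new leaf. To do so, use a dictionary of labels to find the least scale $\tau$ at which $y$ shares a label of radius $r$ with some stored entry $\hat y$. Join $y$ to $\hat y$ by an edge of length $\tau$. Leaves do not change the distances between other vertices.

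Let $\rho$ be the shortest-path distance. By Definition 5.2, $d_s\le\alpha\rho$ on positions. For every stored entry $x$, the leaf edge of $y$ has length at most $2d_r(y,x)$, so $d_{r/\gamma}(\hat y,x)\le3\alpha\, d_r(y,x)$. Therefore
$$\hat y\text{ and }x\text{ share a label vertex of scale at most }6\alpha\, d_r(y,x),\qquad \rho(y,x)\le14\alpha\, d_r(y,x).\tag{1}$$
By Lemma 6.2(i), we can fix $K=O(\alpha k)$ such that $d_m(z,p)\le k$ implies $14\alpha E_{d_r}(\bar z,\bar p)\le K$.

**Clusters and codebooks.** A *piece of level $h$* is one of the $N/2^h$ consecutive parts of length $2^h$ of a stored sequence. For $h=0,\dots,\log_2N$, we form clusters of level-$h$ pieces, each with a center of length $2^h$. A cluster is *heavy* if it has more than $|\mathcal S|/B$ pieces, and *light* otherwise. The codebook $\mathcal C_h$ consists of the centers of the heavy clusters, plus one arbitrary center so that it is nonempty.

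At level $0$, each label vertex is a center, and its cluster consists of the entries carrying that label.

At level $h\ge1$, the centers are the elements of $\mathcal C_{h-1}^2$, that is, the concatenations of two previous codewords. For a sequence $U$ and a center $W$, define
$$f_U(W)=E_\rho(U,W)-E_\rho(U,\mathcal C_{h-1}^2),$$
where the distance to a set is the minimum over its elements. For each tolerance $\theta\in\{K/N,2K/N,4K/N,\dots,4K\}$, start with all level-$h$ pieces and process the centers in a fixed order. For a center $W$:

1. Let $\mathcal U(a)$ be the set of remaining pieces $U$ with $f_U(W)\le a$.
2. Find the least $a_W\in\{0,2\theta,4\theta,6\theta,\dots\}$ with $|\mathcal U(a_W+2\theta)|\le2|\mathcal U(a_W)|$.
3. Make $\mathcal U(a_W+2\theta)$ a cluster with center $W$, and remove the pieces of $\mathcal U(a_W)$.

Every failed test doubles the count, so $a_W=O(\theta\log n)$. Each cluster is at most twice as large as the set removed with it. Thus all clusters together have size $\tilde O(N|\mathcal S|)$, and $|\mathcal C_h|=\tilde O(NB)$.

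For each nonempty light cluster, create a child that holds the sequences contributing to it. Fix $K'=\Theta(K\log^2n)$ with a large enough constant. For each $W\in\mathcal C_{\log_2N}$, create the bucket $\{p:\bar p\in\mathcal S,\ E_\rho(\bar p,W)\le K'\}$ if it is nonempty.

**Queries.** At a node, return the buckets whose codeword $W$ satisfies $E_\rho(\bar z,W)\le2K'$. Then select the following clusters, and recurse into the children of the light ones.

- At level $0$, select the clusters of all label vertices adjacent to the entries $\hat y$.
- For each $h\ge1$, each $\theta$, and each contiguous part $U'$ of $\bar z$ of length $2^h$, select the cluster of the first center $W$ with $f_{U'}(W)\le a_W+\theta$. Such a center exists because $\min f_{U'}=0$.

The cluster selected for $U'$ contains every level-$h$ piece $U$ with $E_\rho(U,U')\le\theta/2$. Indeed, $|f_U-f_{U'}|\le\theta$, so no earlier center removed $U$, and $f_U(W)\le a_W+2\theta$.

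**Correctness.** A member $p$ of a returned bucket has $E_\rho(\bar z,\bar p)\le3K'\le bk/8$. So Lemma 6.2(ii) gives property 2.

For property 1, let $\bar p\in\mathcal S$ and $d_m(z,p)\le k$. If a selected light cluster contains a piece of $\bar p$, we continue inductively in its child. So suppose that every selected cluster containing a piece of $\bar p$ is heavy.

Fix an optimal matching for $E_{d_r}(\bar p,\bar z)$, and charge each insertion to a neighboring entry of $\bar p$. For a piece $U$ of $\bar p$, let $e(U)$ be $14\alpha$ times the cost charged to it. These values sum to at most $K$ on each level.

A level-$0$ piece satisfies $E_\rho(U,\mathcal C_0)\le2e(U)$. For a matched entry this follows from (1). For a deleted entry it follows from $e(U)\ge w$.

Now let $U=U_1U_2$ have level $h\ge1$. Extend or trim its image in $\bar z$ to a part $U'$ of length $2^h$. By (1), $E_\rho(U,U')\le2e(U)$. Choose a tolerance $\theta$ with $4e(U)\le\theta\le8e(U)+K/N$. The cluster selected for $U'$ contains $U$, so its center lies in $\mathcal C_h$. Hence
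$$E_\rho(U,\mathcal C_h)\le E_\rho(U_1,\mathcal C_{h-1})+E_\rho(U_2,\mathcal C_{h-1})+O\big((e(U)+K/N)\log n\big).$$
Summing over all pieces of $\bar p$ gives a final codeword $W$ with $E_\rho(\bar p,W)\le K'$. Since $E_\rho(\bar z,\bar p)\le K$, its bucket is returned.

**Running time.** Dijkstra's algorithm from each vertex of $\mathcal C_0$ provides all the distances needed. A node therefore takes $|\mathcal S|n^{O(\delta)}$ time to build and $n^{O(\delta)}$ time to query. Sizes drop by a factor of $B$ from parent to child, so the depth is $O(1/\delta)$. With each level of the tree, both the total size and the number of visited nodes grow by a factor of $\tilde O(N)$. Finally, $\tilde O(N)^{O(1/\delta)}=n^{O(\delta)}$. ∎

## 7 Anchors

**Lemma 7.1.** *Let $k,g,m$ be powers of two such that $m/g=\tilde O(1)$ exceeds a sufficiently large constant. For a position $v$, we can compute in $\tilde O(k)$ time a set $A(v)\subseteq[-6g..6g]$ of $\tilde O(k)$ offsets, including $0$, with the following property for some $\kappa=\Theta(km/g)$.*

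*If $|t|,|t'|\le g$ and $d_m(v+t,v'+t')\le k$, then there are $a\in A(v)$, $a'\in A(v')$, and $O(\log n)$ offsets $h_i\in A(v)$ such that*
$$d_{m/2}(v+a,v'+a')\le\kappa,\qquad d_{m/2}(v,v+h_i)\le\kappa,\qquad t'-t=a'-a+\sum_i\pm h_i .$$

We call the positions $v+a$, for $a\in A(v)$, the *anchors* of $v$. Put $k^*=km/g$. If $g\le3k^*$, we take all offsets and use $a=t$ and $a'=t'$. From now on, assume $g>3k^*$ and put $\ell=g/k=m/k^*$.

### 7.1 Construction

We first *mark* some positions, reading only the text within distance $O(m)$ of $v$.

**Synchronizing positions and seeds.** Mark all $\ell$-synchronizing positions in $[v-2m..v+2m)$. For each power of two $D\le k^*$, partition this range into *$D$-cells* of length $D\ell$. If a 1-cell has shortest period $q\le\ell/3$, then each $q$-synchronizing position $y$ among its first $q$ positions is a *seed*. Its *root* is the primitive string $Q=T[y..y+q)$. Mark all seeds.

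In each $D$-cell, classify the seeds by the pair $(Q,\lfloor(y\bmod q)/D\rfloor)$. Select one seed from each class of size at least $D/6$. This selects $\tilde O(1)$ seeds per cell. We process each selected seed $y$ as follows.

**Chains.** Let $\|x\|$ be the distance from $x$ to the nearest multiple of $q$. A *chain* is an increasing sequence of occurrences of $QQ$. Since $Q$ is primitive, consecutive elements $z<z'$ satisfy $z'-z\ge q$. The interval $[z..z')$ is a *clean step* if $z'-z=q$. Otherwise it is a *link* of weight $(z'-z)/q+\|z'-z\|$. Starting from $y$, compute in each direction a chain of total weight at most $4D$ that reaches as far as possible within $[v-2m..v+2m)$.

This takes $\tilde O(D)$ time. The occurrences of $QQ$ form non-interleaving *runs*, which are maximal progressions with difference $q$. A chain that meets a run may use all of it without increasing its weight. A link of weight $\omega$ has length at most $\omega q$, so only the first $O(D)$ runs, separated by gaps of total length $O(Dq)$, can be reached. We list them using $O(D)$ pattern matching and common prefix or suffix queries. If run $j$ starts at $s_j$ and ends at $e_j$, the least weight needed to reach it going right is
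$$F(j)=\min_{i<j}\big(F(i)+(s_j-e_i)/q+\|s_j-e_i\|\big).$$
Each value takes $O(1)$ range minimum queries in search trees keyed by $e_i\bmod q$. The other direction is symmetric.

**Active positions.** Join the two chains, and add at each end a terminal link of length $Dq$ and weight $D$. The total weight is at most $10D$. Every link has weight at least $1$, and at least its length divided by $q$.

A position $\xi$ is *active* if, for some real $\varrho\ge1$, the links meeting $[\xi-\varrho q,\xi+\varrho q]$ have total weight at least $\varrho/10$. In particular, every position in a link is active. We mark $\tilde O(D)$ points of $y+q\mathbb Z$, including all those within distance $2q$ of an active position.

To do so, for each power of two $R\le200D$, partition the line into intervals of length $Rq$. Only $O(D/R)$ of them meet links of total weight at least $R/60$, because each link has two endpoints and the links have total length at most $10Dq$. Mark the points of $y+q\mathbb Z$ within distance $3Rq$ of these intervals. This handles every $\xi$ that is active with $R/2<\varrho\le R$.

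**The set $A(v)$.** It consists of the following integers, restricted to $[-6g..6g]$:

- those congruent modulo $g$ to $f-v$ for some mark $f$;
- $0$, the powers of two, and the numbers $2^iq$ for each root length $q$.

For each $D$ there are $O(k^*/D)$ cells. So both the size and the construction time are $\tilde O(k^*)=\tilde O(k)$.

### 7.2 Analysis

Use coordinates centered at $v+t$ in the first text and at $v'+t'$ in the second. Fix an optimal alignment $(\pi,c)$ of the two windows, so that $|\pi(x)-x|\le k$ for all $x$. We identify an interval with the substring it carries.

**Lemma 7.2.** *There are marks $f$ of $v$ and $f'$ of $v'$ for which one of the following holds.*

- *(A) $|f'-f|\le3k^*$.*
- *(B) For the root $Q$ of some seed of $v$, the interval $[-3m/4..3m/4)$ of the first text is within distance $k^*$ of a substring of $Q^\infty$. Moreover, $f'-f=\eta+j|Q|$ for integers with $|\eta|\le k$ and $|j|\cdot|Q|\le2g$.*

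*Proof.* Let $C$ be a large constant, with $m/g>16C^2$. The constants hidden in this proof do not depend on $C$.

**Step 1: a point with few nearby edits.** Some $x\in[-m/8..m/8]$ satisfies
$$c([x-\lambda..x+\lambda))\le\frac{\lambda}{C^2\ell}\qquad\text{for all }\lambda\in[1..7m/8].\tag{2}$$
Otherwise the violating intervals would cover $[-m/8..m/8]$. A minimal subcover contains each point at most twice. This would give $m/4\le4C^2\ell k=4C^2g$, a contradiction.

By (2), the window of radius $3C\ell$ at $x$ is matched exactly. If $[x-C\ell..x+C\ell)$ contains an $\ell$-synchronizing position, then this position and its image give (A). Otherwise, by Theorem 2.3 and the periodicity lemma, this interval has shortest period $q\le\ell/3$. Each of its first few periods contains a $q$-synchronizing position. We can therefore choose a rotation $Q$ of the period such that all occurrences of $QQ$ are $q$-synchronizing. Every 1-cell that is a substring of $Q^\infty$, in either text, then contains a seed with root $Q$.

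**Step 2: growing the region.** Let $\Delta(\lambda)$ be the least distance from $[x-\lambda..x+\lambda)$ to a substring of $Q^\infty$.

Suppose first that $\Delta(\lambda)<\lambda/(C\ell)$ for all $\lambda\in[C\ell..7m/8]$. Take seeds $f\in[x..x+2\ell)$ and $f'\in[\pi(x)..\pi(x)+2\ell)$ with root $Q$. Then $f-x$ and $f'-\pi(x)$ differ by a multiple of $q$, of absolute value at most $2\ell\le2g$. Since $\Delta(7m/8)\le k^*$, we have (B).

Otherwise, take the least $\lambda\ge C\ell$ with $\Delta:=\Delta(\lambda)\ge\lambda/(C\ell)$. Let $P=[x-\lambda..x+\lambda)$, and let $P'$ be its image. We have $\Delta(C\ell)=0$, and $\Delta(\cdot)$ grows by at most $2$ per step. Together with (2), this gives
$$1\le\Delta\le\frac{3\lambda}{C\ell},\qquad c(P)\le\frac\Delta C.\tag{3}$$
We will show that (A) holds.

**Step 3: computed chains cover $P$ and $P'$.** Combine $\pi$ with an optimal alignment of $P$ onto a substring $Z$ of $Q^\infty$. This yields $O(\Delta)$ unedited fragments that occur in the same order in $P$, $P'$, and $Z$, and miss $O(\Delta)$ letters of each. Call an occurrence of $QQ$ inside one of these fragments *intact*. All but $O(\Delta)$ occurrences in $Z$ are intact. Consequently, in each of $P$ and $P'$:

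- the intact occurrences form a chain of weight $O(\Delta)$ that reaches within $O(\Delta)\cdot q$ of both ends;
- any two intact occurrences $z,z'$ satisfy $\|z-z'\|=O(\Delta)$;
- all but $O(\Delta)$ of the 1-cells inside it contain an intact seed with root $Q$.

Choose the power of two $D$ with $\lambda/4<D\ell\le\lambda/2$. Then $\Delta\le12D/C$, so each quantity $O(\Delta)$ above is at most $D/2$.

The interval $P$ contains a $D$-cell. This cell has at least $D/2$ intact seeds, and they fall into at most three classes. Hence we selected a seed $y$ with root $Q$ and $\|y-z\|\le2D$ for every intact $z$. In either direction, moving from $y$ to the next intact occurrence and then following the intact chain has weight at most $4D$. So the computed chain through $y$, with its terminal links, covers $P$.

In the same way, the chain through some selected seed $y'$ of $v'$ covers $P'$. Comparing one intact occurrence with its image gives
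$$\|y'-y\|\le4D+k.\tag{4}$$
Links and active positions below refer to these two chains.

**Step 4: deviations face periodic text.** Suppose that (A) fails. Cut $P$ into *segments* at the inactive chain elements in its interior. We claim that if a segment meets a link, then its image is a substring of $Q^\infty$.

Every position $\xi$ of such a segment is within distance $q$ of an active position. Indeed, either $\xi$ is in a link, or it is in a clean step with an endpoint interior to the segment, and that endpoint is active.

Suppose that the image contains a position $\xi'$ of a link of the second chain. Choose $\xi$ in the segment with $|\xi'-\xi|\le k$. Let $f$ be the point of $y+q\mathbb Z$ nearest to $\xi$, and let $f'$ be the point of $y'+q\mathbb Z$ nearest to $f+\xi'-\xi$. Both are within $2q$ of active positions, so both are marked. By (4), $|f'-f|\le4D+3k\le3k^*$, which is (A). Therefore the image lies within consecutive clean steps, proving the claim.

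The image may have a different phase from the surrounding copies of $Q$. The next claim pays for correcting the phase.

> **Claim 7.3.** *Let $U=[u..u')\subseteq P$, where $u$ is an inactive chain element. Suppose that the image of $U$ is a substring of $Q^\infty$, and that every clean step contained in $U$ has positive cost. Then $U$ is within distance $O(c(U))$ of a prefix of $Q^\infty$. If $u'$ is a chain element, the prefix can be taken to be a power of $Q$. The mirror statement holds as well.*
>
> *Proof.* Put $\varrho=\max(1,|U|/q)$. Since $u$ is inactive, the links meeting $U$ have total weight less than $\varrho/10$. If $\varrho\le10$, there are none, and the claim is immediate.
>
> Otherwise $U$ contains at least $0.9\varrho-1\ge\varrho/2$ clean steps. Thus $\varrho\le2c(U)$, and one of these steps has cost $e\le2c(U)/\varrho$. Write $U=U_1U_2$, where $U_2$ starts with that step. For some rotation $\tilde Q$ of $Q$, the image of $U_1$ is a suffix of a power of $\tilde Q$, and the image of $U_2$ is a prefix of one. The chosen step shows that $\mathsf{ed}(Q,\tilde Q)\le2e$.
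>
> Adjust the two images to lengths $|U_1|$ and $|U_2|$, at cost at most $c(U)$. Then replace $\tilde Q$ by $Q$ throughout. By Observation 2.1(a), this costs $O(e\varrho)=O(c(U))$. Finally, the link weights give $\|\,|U_1|\,\|\le\varrho/10$, and the same bound holds for $|U_2|$ if $u'$ is a chain element. Rounding these lengths to multiples of $q$ costs $O(c(U))$. ∎

**Step 5: the contradiction.** We show that each segment $U$ is within distance $O(c(U))$ of a power of $Q$, where an incomplete copy of $Q$ is allowed at either end of $P$. This is clear if $U$ meets no link. Otherwise its image is a substring of $Q^\infty$, which settles the case $U=P$. In the remaining cases, at least one end of $U$ is an inactive chain element.

If $U$ contains no clean step of cost zero, apply Claim 7.3 from that end. Otherwise split $U$ before the first such step and after the last one. The image of the middle part starts and ends with $Q$, so it is a power of $Q$. The images of the outer parts continue it in phase. This handles an outer part that reaches an end of $P$. Any other outer part ends at an inactive chain element, and Claim 7.3 applies.

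Concatenating over the segments gives $\Delta=O(c(P))$. For large $C$ this contradicts (3), so (A) holds. ∎

*Proof of Lemma 7.1.* By Lemma 7.2, $f'-f=\eta+jq$ with $|\eta|\le3k^*<g$ and $|jq|\le2g$, where $j=0$ in case (A). Choose $i$ so that $a=f+t-ig$ lies in $[0..g)$, and put $a'=f'+t'-ig$. Then $|a'|\le6g$, so $a\in A(v)$ and $a'\in A(v')$. Moreover,
$$t'-t=a'-a-\eta-jq.$$

In case (B), two windows of radius $m/2$ inside $[-3m/4..3m/4)$ whose centers differ by a multiple of $q$ are at distance $O(k^*)$. To see this, compare the whole interval with an equally long substring of $Q^\infty$ and use Observation 2.1(a). Together with Observation 2.1(a,b), this gives $d_{m/2}(v+a,v'+a')=O(k^*)$ in both cases.

Finally, expand $|\eta|$ and $|j|$ in binary. Each resulting term $h=2^i$ or $h=2^iq$ belongs to $A(v)$ and satisfies $d_{m/2}(v,v+h)=O(k^*)$. ∎

## 8 Maintaining the Labels

### 8.1 Covers of Translation-Invariant Graphs

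A *shift graph* is a multigraph $G=(V,E)$ whose edges $(v,v',h)$ carry integer shifts $h$. Traversing an edge backwards negates its shift. The *lift* of $G$ is the graph on $V\times\mathbb Z$ that joins $(v,t)$ to $(v',t+h)$ for every such edge and every $t$.

**Lemma 8.1.** *For $H=O(\log n)$, there is $\Gamma_0=(\log n)^{O(1/\delta)}$ with the following property. Let $G$ be a shift graph of size $n^{O(1)}$, with shifts of absolute value at most $n^2$. After $\tilde O((|V|+|E|)B^2)$ preprocessing time, we can list a set $R(v,t)$ of vertices of the lift in $\tilde O(1)$ time for any given $(v,t)$, so that:*

1. *every element of $R(v,t)$ is within distance $\Gamma_0$ of $(v,t)$;*
2. *vertices of the lift at distance at most $H$ have intersecting sets.*

*Proof.* We repeatedly use the following *contraction*, which is a bounded-length form of Schreier's construction of subgroup generators. Compute the cover of Theorem 2.4. For a cluster $C$ and $v\in C$, let $\phi_C(v)$ be the total shift of the tree path from $v$ to the root. Each edge $(v,v',h)$ inside $C$, in either direction, defines a *loop* $h+\phi_C(v')-\phi_C(v)$. This number is the shift of a closed walk of length $O(H\log n)$ at the root.

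If $(v,t)$ and $(v',t')$ are joined by a walk of length at most $H$, then some cluster $C$ contains its projection. By telescoping, $t+\phi_C(v)$ and $t'+\phi_C(v')$ differ by a sum of at most $H$ loops of $C$.

Apply contraction to $G$, and treat each of its clusters separately. For a cluster $C$, we start with its set $A_0$ of loops, and a query $(v,t)$ with $v\in C$ starts with the value $t+\phi_C(v)$. At stage $j=0,1,\dots$, we have a symmetric set $A_j$ of multiples of $B^j$, and we proceed as follows.

1. Choose a representative from each residue class of $A_j$ modulo $B^{j+1}$.
2. Form a shift graph on $\mathbb Z_B$ with an edge $(x,\,x+a/B^j,\,a)$ for each $x$ and each representative $a$. Contract it with $2^jH$ in place of $H$.
3. Let $A_{j+1}$ contain the loops of all the resulting clusters, the differences between elements of $A_j$ and their representatives, and the negatives of these numbers. All of them are multiples of $B^{j+1}$, and $|A_{j+1}|\le2|A_j|+\tilde O(B^2)$.
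4. In a query, let $x=\lfloor t/B^j\rfloor\bmod B$ for a current value $t$. Replace $t$ by the values $t+\phi_{C'}(x)$ for all clusters $C'\ni x$.

Suppose that two values differ by a sum of at most $2^jH$ elements of $A_j$. Write each element as a representative plus a difference. The representatives describe a walk between the two digits. Hence some pair of new values differs by a sum of at most $2^{j+1}H$ elements of $A_{j+1}$.

Each new element, and each change of a value, is a sum of $O(2^jH\log n)$ elements of $A_j$. Stop after $J=\lceil\log_Bn^3\rceil=O(1/\delta)$ stages. The elements of $A_J$ are multiples of $B^J\ge n^3$ and have absolute value $\tilde O(n^2)$, so they are zero.

Let $R(v,t)$ consist of the pairs (root of $C$, final value), over all clusters $C\ni v$ of $G$. Property 2 holds because $A_J\subseteq\{0\}$. Property 1 follows by expanding the changes of value into closed walks in $G$. Each stage multiplies the number of values by $O(\log n)$, which gives the query time. ∎

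### 8.2 Proof of Lemma 5.3

Let $H=O(\log n)$ be twice the largest number of anchor pairs in the conclusion of Lemma 7.1. Take $\Gamma_0\ge\log n$ from Lemma 8.1, and let $\Gamma$ be the least power of two that is at least $2^{15}\Gamma_0$.

At scale $0$, the only label of a position is its window. Such labels are compared using Theorem 2.3. For $m\le\Gamma$ and $k\ge1$, all positions receive the same label, which gives distortion at most $\Gamma$.

When a version is appended, we process the other radii in increasing order. Fix $m>\Gamma$ and a scale $k\ge1$, and put $g=m/\Gamma$. Let $\alpha$ bound the distortion for radii up to $\max(m/b,\gamma^2)$, and let $\beta=O(\alpha^2\log^2n)$ be as in Lemma 6.1. All thresholds below are rounded up to powers of two.

**Charts and representatives.** Convert the $u_j$ edits of version $T_j$ into an alignment $(\pi_j,c_j)$ of $T_j$ onto $T_{j-1}$, of cost at most $u_j$. It is stored as a sorted list of its edits and takes $\tilde O(u_j+1)$ time to compute. A multiple $v$ of $g$ is a *chart of $T_j$* if $c_j([v-2m..v+2m))\ge k$. There are $O(\Gamma u_j/k)$ charts, and we find them by counting edits. The blank version has the single chart $0$.

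Define the *representative* of a position $p$ of $T_j$ as follows. For $j=0$ it is position $0$. For $j\ge1$ it is $p$ itself if $g\lfloor p/g\rfloor$ is a chart, and otherwise it is the representative of $\pi_j(p)$. It can be found in $\tilde O(1)$ time, and it has the form $v+t$ for a chart $v$ and $t\in[0..g)$. By Observation 2.1(c),
$$d_m(p,v+t)\le2Lk.\tag{5}$$

**Relating new charts to old versions.** Put $k_1=(4L+1)k$. For each version, compute the anchors of its charts using Lemma 7.1 with parameters $(k_1,g,m)$. Let $\kappa_1=\Theta(\Gamma k_1)$ be the resulting threshold. Store these anchors in the structure of Lemma 6.1, with radius $m/2$ and threshold $\kappa_1$. For $T_0$, whose windows are all equal, store only position $0$.

When a chart $v'$ is created, query each of its anchors in the structure of each earlier version $T_j$. If an anchor $v'+a'$ returns a bucket, take any anchor $\tilde v+a$ in it. Record $(\tilde v,h)$, where $h=a-a'$, as the *proxy* of $v'$ in $T_j$. We keep at most one proxy per version. In its own version, $v'$ has the proxy $(v',0)$. Every proxy satisfies $|h|\le12g$. By Lemma 6.1 and Observation 2.1(a),
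$$d_{m/8}(v'+t',\,\tilde v+t'+h)\le\beta\kappa_1\qquad\text{for all }t'\in[0..g).\tag{6}$$

**The shift graph of a version.** Put $k_2=k_1+\beta\kappa_1$. For $j\ge1$, compute a second family of anchors for the charts of $T_j$, with parameters $(k_2,16g,m/8)$. Let $\kappa_2=\Theta(\Gamma k_2)$ be the resulting threshold. Store these anchors using Lemma 6.1, with radius $m/16$ and threshold $\kappa_2$, and query every one of them.

For each bucket that is returned, choose a member as its leader. Connect the leader to all members of the bucket and to all anchors whose query returned it. Represent a connection between anchors $v+a$ and $v'+a'$ by the edge $(v,v',a'-a)$. This defines a shift graph $G_j$ on the charts of $T_j$, in which every edge satisfies
$$|a|,|a'|\le96g,\qquad d_{m/32}(v+a,v'+a')\le2\beta\kappa_2.\tag{7}$$

Any two anchors at $d_{m/16}$-distance at most $\kappa_2$ are connected through a leader. Lemma 7.1 therefore gives the following property.

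$(\ast)$ *If $v,v'$ are charts of $T_j$, $|t|,|t'|\le16g$, and $d_{m/8}(v+t,v'+t')\le k_2$, then $(v,t)$ and $(v',t')$ are within distance $H$ in the lift of $G_j$.*

Apply Lemma 8.1 to $G_j$ to obtain sets $R_j(\cdot,\cdot)$. Let $R_0$ always return the same single element.

**The labels.** Let $p'$ have representative $v'+t'$. For every version $T_j$ in which $v'$ has a proxy $(\tilde v,h)$, include $\{j\}\times R_j(\tilde v,t'+h)$ in $\Lambda_{m,k}(p')$. This set can be listed in $\tilde O(1)$ time, without consulting smaller radii. It does not depend on later versions.

**Near positions share a label.** Let $d_m(p,p')\le k$. Let the representatives be $v+t$ in $T_j$ and $v'+t'$ in $T_{j'}$, where $j\le j'$ without loss of generality. By (5), they are at $d_m$-distance at most $k_1$.

The chart $v'$ has a proxy $(\tilde v,h)$ in $T_j$. This is trivial for $j=j'$, and otherwise it follows from Lemmas 7.1 and 6.1. By (6),
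$$d_{m/8}(v+t,\,\tilde v+t'+h)\le k_2.$$
For $j\ge1$, property $(\ast)$ and Lemma 8.1 show that $R_j(v,t)$ meets $R_j(\tilde v,t'+h)$. For $j=0$ this holds by definition.

**Positions that share a label are near.** Suppose that $p$ and $p'$ share a label with first coordinate $j$. By (5) and (6), each is within $d_{m/8}$-distance $O(k_2)$ of the position $\tilde v+t'+h$ given by its own proxy. If $j=0$, these two positions have equal windows, and we are done.

Otherwise, they are joined in the lift of $G_j$ by a walk with at most $2\Gamma_0$ edges. Along this walk, offsets have absolute value at most $13g+384\Gamma_0g$. Thus, whenever the walk uses an edge $(v,v',a'-a)$ from $(v,t)$, we have $|t-a|\le500\Gamma_0g\le m/64$. By (7) and Observation 2.1(a),
$$d_{m/64}(v+t,\,v'+t+a'-a)\le2\beta\kappa_2.$$
Summing along the walk yields
$$d_{m/\gamma}(p,p')=O(\Gamma_0\beta\kappa_2)=O(\alpha^4\Gamma^3\log^4n)\cdot k.$$

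**Distortion and running time.** Increasing the radius by a factor of $b$ changes the distortion from $\alpha$ to $O(\alpha^4\Gamma^3\log^4n)$. There are $O(1/\delta^2)$ such steps, and $\Gamma=(\log n)^{O(1/\delta)}$. So every radius has distortion $(\log n)^{2^{O(1/\delta^2)}}$. In particular, the hypothesis $\alpha=\tilde O(1)$ of Lemma 6.1 always holds, and $k_1,k_2=\tilde O(k)$.

For each of the $O(\log^2n)$ pairs $(m,k)$, a version with $u$ edits has $\tilde O(u/k)$ charts, and hence $\tilde O(u)$ anchors. Building and querying the search structures takes $(u+1)n^{O(\delta)}$ time, which also bounds the size of the shift graph. Lemma 8.1 adds a factor of $\tilde O(B^2)$. The data of earlier versions is only read. This proves Lemma 5.3, and with it Theorems 1.1 and 1.2. ∎
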